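# An antipodal instability mechanism for the Calderón problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Koch, Rüland and Salo that the Calderón problem is exponentially unstable on Lipschitz domains with scaling critical coefficients. The Borsuk–Ulam theorem replaces their entropy and capacity estimates, and a cutoff computation replaces elliptic regularity. The argument yields a better exponent, with potentials of the form $q$ and $-q$. A refinement also removes the analyticity assumption from their result on manifolds.

## 1. Introduction

Our aim is to explain by elementary means why recovering a potential from boundary measurements is exponentially unstable, even in a very rough medium. The background is as follows.

- Alessandrini [Al88] established logarithmic stability for the classical Calderón problem.
- Mandache [Man01] showed that a logarithmic modulus is unavoidable in a ball, by comparing a large separated set of potentials with a small net for their data. Di Cristo and Rondi [DR03] turned this into a general method.
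- Koch, Rüland and Salo [KRS25] dispensed with the symmetry of the domain and the smoothness of the coefficients.

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain, and let
$$L=-\partial_j a^{jk}\partial_k+b_j\partial_j+\partial_jc_j+q_0 .$$
Here $a\in L^\infty(\Omega,\mathbb R^{n\times n})$ is symmetric and uniformly elliptic, $b_j,c_j\in L^n(\Omega)$ and $q_0\in L^{n/2}(\Omega)$. We assume that zero is not a Dirichlet eigenvalue, so that the Dirichlet-to-Neumann map $\Lambda_L$ is defined (see Section 2.1). The main instability theorem of [KRS25] for this problem is the following.

**Theorem 1.1** ([KRS25, Theorem 1.4]). *Given $\delta>0$, there is $\mu>0$ such that for all small $\varepsilon>0$ one can find $q_1,q_2$ with $\|q_j\|_{W^{\delta,n/2}(\Omega)}\le1$, $\|q_1-q_2\|_{L^{n/2}(\Omega)}\ge\varepsilon$ and*
$$\|\Lambda_{L+q_1}-\Lambda_{L+q_2}\|_{H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)}\le\exp\big(-\mu\varepsilon^{-\frac{n}{\delta(2n+1)}}\big).$$

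The original proof has two parts.

(i) Singular value decay for the interior restriction of solutions. This uses Meyers' estimate, a foliation by Lipschitz domains, and trace and embedding theorems on the leaves.

(ii) A counting argument. This uses entropy bounds for embeddings between spaces of Hilbert–Schmidt operators, and lower entropy bounds for Sobolev embeddings.

The recent preprint [SJ26] gives a direct covering estimate for the conductivity equation. It quotes decay of type (i) from [HMP26], truncates the data to finite matrices, and covers these by a volume argument.

### 1.1. Instability without counting

We prove the following statement. It contains Theorem 1.1, since $\frac1{2\delta}>\frac n{\delta(2n+1)}$.

**Theorem 1.2.** *Let $\Omega$ and $L$ be as above and let $\delta>0$. There are $\varepsilon_0,\mu>0$ such that for every $\varepsilon\in(0,\varepsilon_0)$ there is a real $q\in C_c^\infty(\Omega)$ for which $q_1=q$ and $q_2=-q$ satisfy*
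$$\|q_j\|_{W^{\delta,n/2}(\Omega)}\le1,\qquad \|q_1-q_2\|_{L^{n/2}(\Omega)}\ge\varepsilon,$$
$$\|\Lambda_{L+q_1}-\Lambda_{L+q_2}\|_{H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)}\le\exp\big(-\mu\varepsilon^{-\frac1{2\delta}}\big).$$

The key point is that $q\mapsto\Lambda_{L+q}-\Lambda_{L-q}$ is odd. Hence any finite block of this operator vanishes exactly at some point of a sufficiently high-dimensional sphere of potentials. The rest of the operator is exponentially small, by the Poincaré inequality and the invertibility of $L$. Apart from basic facts on Sobolev and Hilbert spaces, we quote only the Borsuk–Ulam theorem.

The ingredients have precedents. Antipodal arguments give lower bounds in nonlinear approximation [DHM89]. Parametrizing by signs of polynomials goes back to Stone and Tukey [ST42]; compare also Pinkus's proof of the Hobby–Rice theorem [Pi76]. Gaining a fixed factor in each of many thin layers is the idea behind (i) and behind [BH03, BL11, Ma23]. Our version uses vanishing local averages, as in [MP14], and Widman's hole filling [Wi71]. We do not know of an earlier use of the antipodal argument in place of (ii).

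### 1.2. Improved exponents

One additional lemma, which is not needed for Theorem 1.2, gives two further results.

**Theorem 1.3.** *Theorem 1.2 holds with $\frac{n}{\delta(2n-2)}$ in place of $\frac1{2\delta}$.*

**Theorem 1.4.** *Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $n\ge2$ with smooth boundary and first Dirichlet eigenvalue $\lambda_1>0$. Let $M'\Subset M^{\mathrm{int}}$ have nonempty interior, and let $s>n/2$ and $\delta,R>0$. Suppose that a modulus of continuity $\omega$ satisfies*
$$\|q_1-q_2\|_{H^s(M)}\le\omega\big(\|\Lambda_{-\Delta_g+q_1}-\Lambda_{-\Delta_g+q_2}\|_{H^{1/2}(\partial M)\to H^{-1/2}(\partial M)}\big)$$
*for all $q_j$ supported in $M'$ with $\|q_j\|_{L^\infty}\le\lambda_1/2$ and $\|q_j\|_{H^{s+\delta}}\le R$. Then $\omega(t)\gtrsim|\log t|^{-\delta(2n-2)/n}$ for small $t$.*

This contains [KRS25, Theorem 1.2], which excludes Hölder moduli in the smooth case and gives the weaker bound $|\log t|^{-\delta(2n-1)/n}$ in the analytic case. We do not consider the other inverse problems treated in [KRS25].

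### 1.3. Outline of the article

Section 2 fixes the setting, and Section 3 contains the antipodal argument. Theorem 1.2 is proved in Section 4, and Theorems 1.3 and 1.4 in Section 5.

**Notation.** The positive constants $C$ and $\mu$ may change from line to line. They never depend on the parameters $\varepsilon,\alpha,k,N,j$, and the same holds for the constants implicit in $\lesssim$.

## 2. Preliminaries

### 2.1. The Dirichlet problem

The sesquilinear form of $L$ is
$$B(u,v)=\int_\Omega\big(a\nabla u\cdot\nabla\bar v+\bar v\,b\cdot\nabla u-u\,c\cdot\nabla\bar v+q_0u\bar v\big)\,dx .$$
We use the hypothesis on the Dirichlet spectrum in the form

**(H)** $B$ is bounded on $H^1(\Omega)\times H^1(\Omega)$, and $L:H^1_0(\Omega)\to H^{-1}(\Omega)$ is invertible.

For $n\ge3$ this follows from our assumptions by Sobolev embedding and the Fredholm alternative. For $n=2$ the endpoint integrability of the coefficients does not by itself make $B$ bounded. Boundedness and the Fredholm alternative are part of the framework in which $\Lambda_L$ is defined in [KRS25, Section 2.5], so in that case we take (H) as the meaning of the hypothesis. No extra integrability will be used.

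The adjoint $L^*$ has the same structure, with coefficients $(a,-\bar c,-\bar b,\bar q_0)$, and it also satisfies (H). Put $Y=H^{1/2}(\partial\Omega)$. For $f\in Y$, let $u_f$ and $v_f$ solve $Lu_f=0$ and $L^*v_f=0$ with trace $f$. Their $H^1(\Omega)$ norms are at most $C\|f\|_Y$.

We identify $H^{-1/2}(\partial\Omega)$ with $Y$ by the Riesz isometry. Then $\Lambda_L$ is the operator on $Y$ given by
$$(\Lambda_Lf,g)_Y=B(u_f,v),\qquad\text{for any } v\in H^1(\Omega)\text{ with trace }g.$$

### 2.2. Bounded perturbations

After a translation, $[-2\rho,2\rho]^n\subset\Omega$ for some $\rho>0$. Let $Q=(-\rho,\rho)^n$, and extend functions on $Q$ by zero. Define bounded operators $P,\tilde P:Y\to L^2(Q)$ and $G:L^2(Q)\to L^2(Q)$ by
$$Pf=u_f|_Q,\qquad\tilde Pf=v_f|_Q,\qquad GF=(L^{-1}F)|_Q .$$
Set $\kappa=(1+2\|G\|)^{-1}$. The next lemma is a form of Alessandrini's identity.

**Lemma 2.1.** *If $\|q\|_{L^\infty(Q)}\le\kappa$, then $L+q$ satisfies (H), $\|(I+Gq)^{-1}\|\le2$, and*
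$$\Lambda_{L+q}-\Lambda_L=\tilde P^*\,q(I+Gq)^{-1}P .$$

*Proof.* Since $\|Gq\|\le1/2$, a Neumann series gives the bound for the inverse. Suppose that $(L+q)u=0$ and that $u$ has trace $f$. Then $u=u_f-L^{-1}(qu)$, and therefore
$$u|_Q=(I+Gq)^{-1}Pf .$$
For $f=0$ these formulas give $u=0$. As $q:H^1_0\to H^{-1}$ is compact, $L+q$ satisfies (H).

Finally, $B(u-u_f,v_g)=0$ because $u-u_f\in H^1_0(\Omega)$. Hence
$$((\Lambda_{L+q}-\Lambda_L)f,g)_Y=B(u,v_g)+\int_Qqu\bar v_g\,dx-B(u_f,v_g)=(qu,\tilde Pg)_{L^2(Q)}.\qquad\square$$

### 2.3. Oscillating potentials

Fix a nonzero $\psi\in C_c^\infty(Q)$ with $0\le\psi\le1$. For an integer $k\ge2$, divide $Q$ into $k^n$ equal cubes with centres $x_i$. A *$k$-pattern* is a function
$$\Psi(x)=\sum_{i=1}^{k^n}t_i\,\psi(k(x-x_i)),$$
where $t_i\in[-1,1]$ and $|t_i|=1$ for at least half of the indices.

The summands have disjoint supports. Thus $|\Psi|\le1$, and for $1\le r<\infty$ and every multi-index $\beta$,
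$$\tfrac12k^{|\beta|}\|\partial^\beta\psi\|_{L^r}\le\|\partial^\beta\Psi\|_{L^r}\le k^{|\beta|}\|\partial^\beta\psi\|_{L^r}.\tag{2.1}$$
For $s>0$ and an integer $\ell>s$, the standard interpolation inequality then gives
$$\|\Psi\|_{W^{s,r}}\le C\|\Psi\|_{L^r}^{1-s/\ell}\|\Psi\|_{W^{\ell,r}}^{s/\ell}\le Ck^s .\tag{2.2}$$

## 3. A general principle for instability

We use the **Borsuk–Ulam theorem** [Bo33]: *every continuous odd map from the sphere $S^d$ to a real vector space of dimension at most $d$ has a zero.*

For an orthogonal projection $\Pi$ in $Y$, write
$$\eta(\Pi)=\|P(I-\Pi)\|+\|\tilde P(I-\Pi)\| .$$

**Proposition 3.1.** *Let $\Pi$ have rank $m$, let $k^n\ge4m^2$, and let $0<\alpha\le\kappa$. There is a $k$-pattern $\Psi$ such that $q=\alpha\Psi$ satisfies*
$$\|\Lambda_{L+q}-\Lambda_{L-q}\|\le4(\|P\|+\|\tilde P\|)\,\eta(\Pi).$$

*Proof.* Let $d=\lfloor k^n/2\rfloor$, so that $d\ge2m^2$. Identify $S^d$ with the set of real polynomials $p$ in one variable, of degree at most $d$, whose coefficient vector has length one. Define
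$$t_i(p)=\int_{i-1}^i\operatorname{sgn}p(\tau)\,d\tau,\qquad i=1,\dots,k^n .$$
These functions are odd, and they are continuous by dominated convergence. Since $p$ has at most $d$ zeros, at least half of the intervals $(i-1,i)$ contain none, and for these $|t_i(p)|=1$. So the numbers $t_i(p)$ define a $k$-pattern $\Psi_p$.

Put $q=\alpha\Psi_p$. By Lemma 2.1,
$$D(p):=\Lambda_{L+q}-\Lambda_{L-q}=\tilde P^*\,T(p)\,P,\qquad T(p)=q(I+Gq)^{-1}+q(I-Gq)^{-1}.$$
The operator $T(p)$ is continuous and odd in $p$, and $\|T(p)\|\le4$.

The map $p\mapsto\Pi D(p)\Pi$ takes values in the complex $m\times m$ matrices, which have real dimension $2m^2\le d$. By the Borsuk–Ulam theorem it vanishes at some $p$. For this $p$,
$$D(p)=D(p)(I-\Pi)+(I-\Pi)D(p)\Pi .$$
The two terms have norms at most $4\|\tilde P\|\,\|P(I-\Pi)\|$ and $4\|\tilde P(I-\Pi)\|\,\|P\|$, respectively. $\square$

## 4. Instability at low regularity

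### 4.1. Decay across thin layers

It remains to find a projection of moderate rank with $\eta(\Pi)$ exponentially small. For an integer $N\ge1$, let $h=\rho/N$ and
$$Q_j=(-\rho-jh,\rho+jh)^n,\qquad E_j(f)=\|u_f\|^2_{H^1(Q_j)},\qquad 0\le j\le N .$$

**Lemma 4.1.** *There is $\theta\in(0,1)$, independent of $N$, with the following property. For each $0\le j<N$ there is a closed subspace $Y_j\subset Y$ of codimension at most $CN^{n-1}$ on which $E_j\le\theta E_{j+1}$.*

*Proof. Step 1: Choice of the subspace.* Up to a null set, the layer $S=Q_{j+1}\setminus Q_j$ is a disjoint union of at most $CN^{n-1}$ cubes $K$ of side $h$. Let
$$\chi(x)=\min\{1,h^{-1}\operatorname{dist}(x,\mathbb R^n\setminus Q_{j+1})\}.$$
Then $\chi=1$ on $Q_j$ and $|\nabla\chi|\le h^{-1}\mathbf 1_S$ almost everywhere. The product rule gives
$$B(\chi u,v)-B(u,\chi v)=\int_S\big(u\,a\nabla\chi\cdot\nabla\bar v+F_u\bar v\big)\,dx,\tag{4.1}$$
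where
$$F_u=u\,(b+c)\cdot\nabla\chi-a\nabla u\cdot\nabla\chi .$$
This holds first for Lipschitz $u,v$, and then for all $u,v\in H^1(\Omega)$ by density. Note that $q_0$ has cancelled.

Let $Y_j$ consist of those $f$ for which $u=u_f$ satisfies
$$\int_Ku\,dx=\int_KF_u\,dx=0\qquad\text{for every }K .$$
These are at most $CN^{n-1}$ continuous linear conditions on $f$.

*Step 2: The estimate.* Let $f\in Y_j$, $u=u_f$ and $v\in H^1_0(\Omega)$. Then $B(u,\chi v)=0$. In $\int_KF_u\bar v\,dx$ we may replace $v$ by $v-v_K$, where $v_K$ is the mean of $v$ on $K$.

Put $r=2n/(n-1)$, so that $\frac1n+\frac2r=1$. For $w$ with mean zero on $K$, the scaled Poincaré–Sobolev inequalities read
$$\|w\|_{L^2(K)}\le Ch\|\nabla w\|_{L^2(K)},\qquad\|w\|_{L^r(K)}\le Ch^{1/2}\|\nabla w\|_{L^2(K)} .$$
We apply them to $u$ and to $v-v_K$. With all norms taken over $K$, the contribution of $K$ to (4.1) is at most
$$\frac Ch\Big(\|u\|_2\|\nabla v\|_2+\|\nabla u\|_2\|v-v_K\|_2+\|b+c\|_n\|u\|_r\|v-v_K\|_r\Big)\le C\|\nabla u\|_2\|\nabla v\|_2 .$$
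Summing over $K$ and using Cauchy–Schwarz, we obtain
$$\|L(\chi u)\|_{H^{-1}(\Omega)}\le C\|\nabla u\|_{L^2(S)}.$$
Since $\chi u\in H^1_0(\Omega)$, (H) now gives
$$E_j(f)\le\|\chi u\|_{H^1(\Omega)}^2\le C\|\nabla u\|^2_{L^2(S)}\le C\big(E_{j+1}(f)-E_j(f)\big).$$
The claim follows with $\theta=C/(C+1)$. $\square$

### 4.2. Proof of Theorem 1.2

For $f\in Y_0\cap\dots\cap Y_{N-1}$, Lemma 4.1 yields
$$\|Pf\|^2_{L^2(Q)}\le E_0(f)\le\theta^NE_N(f)\le C\theta^N\|f\|_Y^2 .$$
The same argument applies to $L^*$ and $\tilde P$. Let $\Pi$ be the projection onto the orthogonal complement of the intersection of all $2N$ subspaces. Then
$$\operatorname{rank}\Pi\le CN^n,\qquad\eta(\Pi)\le Ce^{-\mu N}.\tag{4.2}$$

Given a large $k$, take $N=\lfloor\mu_0k^{1/2}\rfloor$, with $\mu_0>0$ fixed so small that $4(\operatorname{rank}\Pi)^2\le k^n$. For each $\alpha\in(0,\kappa]$, Proposition 3.1 provides a $k$-pattern $\Psi$ such that $q=\alpha\Psi$ satisfies
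$$\|\Lambda_{L+q}-\Lambda_{L-q}\|\le\exp(-\mu k^{1/2}).\tag{4.3}$$

Now let $\varepsilon$ be small and set $\alpha=\varepsilon/\|\psi\|_{L^{n/2}}$. By (2.1) and (2.2),
$$\|2q\|_{L^{n/2}(\Omega)}\ge\varepsilon,\qquad\|q\|_{W^{\delta,n/2}(\Omega)}\le C_1\varepsilon k^\delta,$$
with $C_1$ independent of $\varepsilon$ and $k$. Choose $k=\lfloor(C_1\varepsilon)^{-1/\delta}\rfloor$. Then the last norm is at most $1$, and (4.3) gives the required bound $\exp(-\mu\varepsilon^{-1/(2\delta)})$. $\square$

## 5. Improved exponents

Intersecting the spaces $Y_j$ costs a factor $N$ in the rank, and this loss can be avoided. For $a$-harmonic functions the resulting rate is due to Hauck, Ma and Peterseim [HMP26], and we claim no novelty for it. We include a proof in order to cover our operator $L$. It compares Gram determinants at different radii, in the manner of [CM97, Li97].

**Lemma 5.1.** *For every $N\ge1$ there is an orthogonal projection $\Pi$ in $Y$ with $\operatorname{rank}\Pi\le CN^{n-1}$ and $\eta(\Pi)\le Ce^{-\mu N}$.*

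*Proof.* Let $m$ be an integer with $1\le m\le CN^{n-1}$ that bounds the codimensions in Lemma 4.1. The operator $P$ is compact by Rellich's theorem. Denote its singular values by $\sigma_1\ge\sigma_2\ge\dots$, and let $V\subset Y$ be spanned by $2m$ orthonormal singular vectors belonging to $\sigma_1,\dots,\sigma_{2m}$. Then $\|P|_{V^\perp}\|\le\sigma_{2m}$.

We claim that $\sigma_{2m}\le C\theta^{N/4}$, and we may assume that $\sigma_{2m}>0$. Let $A_j$ be the Hermitian matrix of the quadratic form $E_j|_V$ in an orthonormal basis. Then
$$\sigma_{2m}^2I\le A_0\le A_1\le\dots\le A_N\le CI .$$
Moreover, $E_j\le\theta E_{j+1}$ on $V\cap Y_j$, which has dimension at least $m$. By the min-max principle, the eigenvalues of $A_{j+1}^{-1/2}A_jA_{j+1}^{-1/2}$ lie in $(0,1]$, and at least $m$ of them are at most $\theta$. Thus $\det A_j\le\theta^m\det A_{j+1}$, and
$$\sigma_{2m}^{4m}\le\det A_0\le\theta^{mN}\det A_N\le\theta^{mN}C^{2m}.$$
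This proves the claim. Construct $\tilde V$ from $\tilde P$ in the same way, and let $\Pi$ be the projection onto $V+\tilde V$. $\square$

*Proof of Theorem 1.3.* Repeat Section 4.2 with Lemma 5.1 in place of (4.2). We may now take $N=\lfloor\mu_0k^\gamma\rfloor$ with $\gamma=\frac n{2n-2}$, so that (4.3) becomes
$$\|\Lambda_{L+q}-\Lambda_{L-q}\|\le\exp(-\mu k^\gamma).\tag{5.1}$$
The same choices of $\alpha$ and $k$ finish the proof. $\square$

*Proof of Theorem 1.4.* The operator $L=-\Delta_g$ satisfies (H) on $M$. Choose a chart in which $[-2\rho,2\rho]^n$ lies in $M'$, and equip $L^2(Q)$ with the Riemannian measure. The computation in Lemma 4.1 takes place in this chart, with $a^{jk}=|g|^{1/2}g^{jk}$ and $b=c=0$. The remaining arguments are unchanged. Hence for every large $k$ and every $\alpha\in(0,\kappa]$, some $q=\alpha\Psi$ with $\Psi$ a $k$-pattern satisfies (5.1).

Take $\alpha=\alpha_0k^{-s-\delta}$, with $\alpha_0>0$ small and fixed. By (2.2), the potentials $\pm q$ obey the a priori bounds. Since $s>1$, (2.1) and interpolation give
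$$k\lesssim\|\Psi\|_{H^1}\lesssim\|\Psi\|_{L^2}^{1-1/s}\|\Psi\|_{H^s}^{1/s}\lesssim\|\Psi\|_{H^s}^{1/s},$$
so $\|2q\|_{H^s}\gtrsim k^{-\delta}$. The assumed stability estimate therefore implies
$$\omega\big(\exp(-\mu k^\gamma)\big)\gtrsim k^{-\delta}\qquad\text{for all large }k .$$
For small $t$, choose $k=\lceil(|\log t|/\mu)^{1/\gamma}\rceil$. As $\omega$ is increasing, we obtain $\omega(t)\gtrsim|\log t|^{-\delta/\gamma}$. $\square$
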